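\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\HH{\mathbb H}
\def\F{\mathcal F}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Anomalous rates for random boundary data]{Anomalous rates in the homogenization of elliptic pde with random oscillatory boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to second order in the strength $\delta$ of the nonlinearity, the rate at which a fully nonlinear elliptic equation averages random Dirichlet data of checkerboard type. At distance $R$ from the boundary the error is of order $R^{-\gamma}$ with $\gamma=\frac{d-1}{2}-\frac a2\delta^2+o(\delta^2)$. The coefficient $a$ is explicit, does not depend on the law of the data, and vanishes only for linear equations. The rate of the central limit theorem therefore fails, although the data have finite range of dependence. For Bellman operators no normalization of the error has a Gaussian limit.
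\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the size of the error in the homogenization of nonlinear elliptic equations with random oscillatory Dirichlet data. For operators near the Laplacian we bound the error from above and from below. It decays with an anomalous exponent, which depends on the nonlinearity.

Let $\HH=\R^{d-1}\times(0,\infty)$ with $d\ge2$, let $F$ be uniformly elliptic and positively homogeneous of degree one, and let $\psi$ be a bounded stationary random field. The solution of $F(D^2u^\e)=0$ in $\HH$ with data $\psi(\cdot/\e)$ is $u^\e=v(\cdot/\e)$, where $v$ is the bounded solution of the cell problem
\begin{equation}\label{cell}
\begin{cases}F(D^2v)=0&\text{in }\HH,\\ v=\psi&\text{on }\partial\HH.\end{cases}
\end{equation}
Feldman, Kim and Souganidis \cite{FKS} gave conditions under which $v(x,R)$ tends to a constant $\mu$ as $R\to\infty$. From this they deduced homogenization in general domains.

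Suppose that $\psi$ has finite range of dependence. If $F$ is linear, $v(x,R)$ is an average of about $R^{d-1}$ nearly independent values, and the error is Gaussian of order $R^{-(d-1)/2}$. For convex or concave $F$ the bound of \cite{FKS} is $R^{-\beta/2}$, up to a logarithm. Here $\beta\le(d-1)\lambda/\Lambda$ is the exponent of the singular solution for the ellipticity constants $\lambda,\Lambda$; see \cite{ASS,Le}. This bound rests on a worst case estimate for the influence of a single boundary site, so one may suspect that the linear rate is the true one. We show that the bound can indeed be improved, but that the linear rate is false.

The mechanism is as follows. Write the equation as $-\Delta v=\delta H(D^2v)$ with $H$ homogeneous of degree one. Seen from far above, the right hand side at height $t$ acts like additional boundary data $t\,\delta H(D^2v)\,dt$. Suppose that at height $t$ the solution resembles the harmonic extension of a white noise of intensity $\theta^2$. By homogeneity, the layer between $t$ and $2t$ then adds noise of intensity proportional to $\delta^2\theta^2$, whatever the value of $t$. Adding a constant to the data does not change $D^2v$, which suggests that the new noise is uncorrelated with the old. One expects
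\begin{equation}\label{flow}
\frac{d\,\theta^2}{d\log t}\approx a\,\delta^2\theta^2 .
\end{equation}

Here is an informal version of our results. The precise statements are in Section~\ref{prelim}.

\begin{mainthm}
Let $\psi$ be of random checkerboard type, let $H$ be a difference of convex functions, and let $\delta$ be small. For all large $R$, both $\|v(x,R)-\mu\|_{L^2}$ and the standard deviation of $v(x,R)$ are of size $R^{-\gamma}$ with
\[
\gamma=\frac{d-1}2-\frac{a(H)}2\,\delta^2+O(\delta^{2+c}).
\]
The number $a(H)$ is an explicit Gaussian integral. It is positive unless $H$ is linear.
\end{mainthm}

\begin{mainthm}
If $H$ is convex or concave and not linear, and $\delta$ is small, then no affine normalization of $v(x,R)$ has a nondegenerate Gaussian limit, even along a subsequence.
\end{mainthm}

For example, for the Pucci equations in the plane,
\[
\gamma\approx\frac12-0.573\Big(\frac{\Lambda-\lambda}{\Lambda+\lambda}\Big)^2 .
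\]
The loss in \cite{FKS} is of first order in $\Lambda/\lambda-1$, while the true loss is of second order. The smallness of $\delta$ depends neither on $R$ nor on the law of the data.

We treat only the Dirichlet problem in a half space, and only small $\delta$. We do not prove that $\log\Var v(x,R)/\log R$ converges: its upper and lower limits are identified up to $O(\delta^{2+c})$. The existence of a scaling limit is also left open.

The main difficulty in justifying \eqref{flow} is the correlation between the old and the new noise. Its obvious bound is of order $\delta$. Replacing the solution by a Gaussian field can at best lower this to order $\delta^2$, which is the size of the effect to be detected. We express the correlation through a stationary solution of an approximately linearized equation, and show that this solution becomes flat. Since $H$ may have kinks, this requires an anti-concentration estimate for $D^2v$ at a resolution much finer than $\delta$.

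We turn to earlier work. The closest is \cite{FKS}, from which we take the cell problem and the idea of bounding the influence of a site by a singular barrier. Central limit scaling is known in the interior for divergence form equations, both linear \cite{GO,AKM} and nonlinear \cite{FN}, and for linear nondivergence form equations \cite{AL}. Boundary layers in random media are estimated in \cite{BFJR} for linear divergence form operators. Anomalous scaling has been established for diffusions in environments with long range correlations; see \cite{ABK}. In our problem the input has finite range, and the anomaly is produced by the equation. We know of no earlier lower bound of this kind for \eqref{cell}.

Several ideas come from elsewhere. The heuristics resemble the calculation of the anomalous exponent of the deterministic Barenblatt equation in \cite{GMOL}. They also recall the hierarchical models of Tsirelson and Vershik \cite{TV}, in which noise is regenerated at every scale. The decomposition into fields of finite range follows the point of view of \cite{AKM}. The resampling identity in Section~\ref{decor} is the basic device of Stein's method, and our anti-concentration argument is a discrete form of Malliavin's integration by parts.

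Section~\ref{prelim} contains the assumptions, the tools and the statements. In Section~\ref{apriori} we show that the size of the solution is controlled by the intensity of an effective noise. Section~\ref{decor} contains the decorrelation estimate, and Section~\ref{expo} the proofs of the theorems.

\section{Preliminaries, Assumptions and Statements of Results}\label{prelim}

\subsection*{Notation and conventions}
Put $n=d-1$ and $\square=[0,1]^n$. Points of $\HH$ are written $(x,t)$. We denote by $B_s(x)$ a ball in $\R^n$, by $B_s^+(x)$ the half ball in $\HH$ centered at $(x,0)$, and by $P_t$ the Poisson kernel. The space of traceless symmetric $d\times d$ matrices, with the Frobenius norm, is $\mathcal M_0$. We use the boxes
\[
T(x,t)=(x+[-t,t]^n)\times[t,2t],\qquad T^*(x,t)=(x+[-2t,2t]^n)\times[t/2,4t].
\]
The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $\tilde A=A-\E A$. For a random field on $\HH$ we set
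\[
[A]_{p,x,t}=\Big(\E\fint_{T(x,t)}|A|^p\Big)^{1/p},\qquad [A]_{p,t}=\sup_x\,[A]_{p,x,t}.
\]
Throughout, $q=100d^2$ and $\ell=\log(1/\delta)$. The constants $c,C,N$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $d$. The parameter $\delta$ is below a dimensional constant, which is decreased finitely many times. A height is \emph{large} if it exceeds a threshold depending on $H$, $\delta$ and the law of $\psi$.

\subsection*{The assumptions}
\emph{The operator.} We assume that
\begin{equation}\label{op}
F(M)=-\tr M-\delta H(M),\qquad H=H_1-H_2,
\end{equation}
where $H_1,H_2$ are convex, positively homogeneous and $1$-Lipschitz, and depend only on the traceless part of $M$.

The zero set of any homogeneous uniformly elliptic operator is a graph over $\mathcal M_0$. Hence every convex or concave such equation with $\Lambda/\lambda$ near $1$ can be written in this form, with $\delta\lesssim\Lambda/\lambda-1$. Nonconvex $H$ which are piecewise linear, or $C^2$ away from the origin, are also allowed after normalization.

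\emph{The data.} Let $\xi=(\xi_z)_{z\in\Z^n}$ be i.i.d.\ real random variables. We assume that $\psi=\psi(x,\xi)$ takes values in $[0,1]$, is continuous in $x$, and satisfies
\begin{equation}\label{data}
\begin{gathered}
\psi(x+z,\xi)=\psi(x,\xi_{z+\cdot})\quad\text{for }z\in\Z^n,\\
\psi(x,\xi)\text{ depends only on the }\xi_z\text{ with }|x-z|_\infty\le1,\\
\psi\text{ is nondecreasing in each }\xi_z\text{ and is not deterministic.}
\end{gathered}
\end{equation}
The model is the smoothed checkerboard $\sum_z\xi_z\chi(x-z)$ with a bump function $\chi\ge0$. Stationarity always refers to $\Z^n$.

\subsection*{The probabilistic setting}
Let $\F_s(x)$ be generated by the $\xi_z$ with $z\in B_s(x)$. For $t\ge1$, we call a stationary field $A$ on $\R^n$ \emph{$(b,t)$-local} if, for all $x$ and all $L\ge1$,
\[
\|A(x)\|_q\le bt^{-n/2},\qquad \|A(x)-A^L(x)\|_q\le bt^{-n/2}L^{-(n+1)/2},
\]
where $A^L(x)=\E[A(x)\mid\F_{Lt}(x)]$. A $1$-Lipschitz function of $A$ which vanishes at the origin is then $(2b,t)$-local.

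Suppose that $A(x)$ is centered and $\F_s(x)$-measurable, with $s\ge1$, and that $2\le p\le q$. Then
\begin{equation}\label{MZ}
\Big\|\int kA\Big\|_p\lesssim s^{n/2}\|k\|_{L^2}\sup_x\|A(x)\|_p .
\end{equation}
Indeed, the cubes of a grid of side $s$ fall into boundedly many classes in each of which the integrals are independent, and the Marcinkiewicz--Zygmund inequality applies. For this and the other classical inequalities used below see \cite{BLM}.

\begin{lem}\label{avg}
Let $A$ be $(b,t)$-local and let $A'$ be $(b',t')$-local with $t'\le t$.
\begin{enumerate}
\item[(i)] We have $\|\int k\tilde A\|_q\lesssim b\|k\|_{L^2}$ and $\|\int k(A-A^L)\|_q\lesssim bL^{-1/2}\|k\|_{L^2}$. If also $\|A(x)\|_q\le\e bt^{-n/2}$ for all $x$, the first bound gains a factor $\e^{1/(n+1)}$.
\item[(ii)] For $L\ge0$,
\[
\int_\square\int_{|y-x|\ge Lt}|\Cov(A(x),A'(y))|\,dy\,dx\lesssim bb'(1+L)^{-1/2}.
\]
\end{enumerate}
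\end{lem}

\begin{proof}
Write $\tilde A=\sum_{j\ge0}A_j$ with $A_0=A^1-\E A$ and $A_j=A^{2^j}-A^{2^{j-1}}$. The field $A_j$ is centered, has range $2^jt$, and has norm at most $Cb(2^jt)^{-n/2}2^{-j/2}$. Summing \eqref{MZ} gives the first bound in (i), and starting the sum at $L$ gives the second. Under the extra hypothesis we get the factor $\e L^{n/2}+L^{-1/2}$, and we optimize in $L$.

For (ii) consider a pair $A_i,A'_j$. Their covariance vanishes beyond twice the larger of the two ranges. Fix the position of the field with the larger range, and apply \eqref{MZ} to the other one with $k$ the sign of the covariance. This bounds the integral of the absolute covariance by $Cbb'2^{-(i+j)/2}$. By stationarity it does not matter which variable ranges over $\square$. Now sum over the pairs which contribute.
\end{proof}

We may therefore define
\[
\langle A,A'\rangle=\int_\square\int_{\R^n}\Cov(A(x),A'(y))\,dy\,dx,\qquad |A|_0=\langle A,A\rangle^{1/2}.
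\]
Since $|A|_0^2=\lim_{s\to\infty}s^{-n}\Var\int_{[0,s]^n}A$, this is a nonnegative symmetric form, and $|\cdot|_0$ obeys the bounds in (i) with $\|k\|_{L^2}=1$. Let $\mathcal H$ be the Hilbert space which it defines on the span of the local fields. The number $|A|_0^2$ is the intensity of the white noise that $A$ resembles on large scales, in the following sense.

\begin{lem}\label{clt}
Let $A_i$ be a bounded number of $(1,r_i)$-local fields with $r_i\le r\le R$, and suppose that
\[
|k_i|+R|Dk_i|\le R^{-n/2}(1+|x|/R)^{-n-1}.
\]
Let $\Xi_i=\int k_i\tilde A_i$, and let $\Gamma$ be the centered Gaussian vector with covariances $\langle A_i,A_j\rangle\int k_ik_j$. There is $c_0=c_0(d)>0$ such that
\[
\|\Xi\|_q\lesssim\|\Gamma\|_2+(r/R)^{c_0},\qquad |\E\phi(\Xi)-\E\phi(\Gamma)|\lesssim(r/R)^{c_0}
\]
whenever $|D\phi(y)|\le1+|y|^2$.
\end{lem}

\begin{proof}
Let $L=(R/r)^{1/3}$, which we may assume exceeds a dimensional constant. By Lemma~\ref{avg}(ii) and the slow variation of the $k_i$, the covariances of $\Xi$ and $\Gamma$ differ by $O(L^{-1/2})$.

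Condition each $A_i(x)$ on $\F_{Lr}(x)$. Divide $\R^n$ into cubes $Q$ of side $L^2r$, and delete a layer of width $2Lr$ along the boundary of each. By Lemma~\ref{avg}(i) these two steps change $\Xi$ by $O(L^{-1/2})$ in $L^q$. What remains is a sum of independent centered vectors with
\[
\|\Xi_Q\|_q\lesssim L^{-n/2}(1+|x_Q|/R)^{-n-1},
\]
where $x_Q$ is the center of $Q$. Rosenthal's inequality gives the first claim. Since $\sum_Q\|\Xi_Q\|_q^3\lesssim L^{-n/2}$, Lindeberg's replacement argument, applied to $\phi$ mollified on a scale $L^{-c}$, gives the second.
\end{proof}

\subsection*{Some pde background}
We call $w$ \emph{almost harmonic} if it is $C^2$ and $|\Delta w|\le2\delta|D^2w|$. Such a function solves a linear equation whose coefficients are within $2\delta$ of the identity. The comparison principle for bounded solutions, Harnack's inequality and Hopf's lemma therefore apply to it.

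Solutions of \eqref{cell} are $C^2$ in $\HH$, by the Cordes--Nirenberg estimate for their difference quotients. The difference of two solutions of the equation is almost harmonic, and affine functions are solutions.

\begin{lem}\label{pde}
Let $w$ be almost harmonic.
\begin{enumerate}
\item[(i)] With $T=T(x,t)$ and $T^*=T^*(x,t)$,
\[
\sup_T|w|+t^2\Big(\fint_T|D^2w|^q\Big)^{1/q}\lesssim\Big(\fint_{T^*}|w|^q\Big)^{1/q}.
\]
If $w$ is a solution minus an affine function, $t^2\sup_T|D^2w|$ and $t^3(\fint_T|D^3w|^q)^{1/q}$ satisfy the same bound.
\item[(ii)] If $w$ vanishes continuously on the flat part of $B^+_{2s}$, and $p=1/(n+1)$, then
\[
|w(x,t)|\lesssim\frac ts\Big(\fint_{B_{2s}^+}|w|^p\Big)^{1/p}\quad\text{in }B_s^+.
\]
\item[(iii)] There is $\eta=C\delta$ such that
\[
\Phi_\pm(x,t)=t^{1\mp\eta}\,|(x,t)|^{-n-1\pm2\eta}
\]
are respectively a supersolution and a subsolution of the linear equation of $w$.
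\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the Calder\'on--Zygmund estimate for coefficients close to the identity \cite[Chapter 9]{GT}, applied to $w$ and to its difference quotients, together with the Sobolev embedding. For (ii), extend $|w|$ by zero, use the local maximum principle \cite[Theorem 4.8]{CC}, which holds for every $p>0$, and compare with a standard boundary barrier. For (iii), $\Phi_\pm$ is the Kelvin transform of $t^{1\mp\eta}$. Hence $\Delta\Phi_\pm=\mp\eta(1\mp\eta)t^{-2}\Phi_\pm$, while $|D^2\Phi_\pm|\lesssim t^{-2}\Phi_\pm$.
\end{proof}

We also use the interpolation inequality, with averaged $L^q$ norms on $T$,
\begin{equation}\label{GN}
\sup_T|\phi|\lesssim|\phi|_q^{1-d/q}\big(|\phi|_q+t|D\phi|_q\big)^{d/q}.
\end{equation}

Finally, for $k\in\R^n$ let $\mathsf m(k)=(ik,-|k|)\otimes(ik,-|k|)$. This is the symbol of the Hessian of a harmonic extension. Taking real and imaginary parts shows that a symmetric matrix orthogonal to all $\mathsf m(k)$ is a multiple of the identity. Thus
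\begin{equation}\label{span}
\text{the matrices }\mathsf m(k)\text{ span the complexification of }\mathcal M_0 .
\end{equation}

\subsection*{The results}
Let $U$ be the harmonic extension of white noise on $\R^n$, that is, the centered Gaussian field with covariance $P_{t+t'}(x-x')$. Define
\begin{gather*}
\mathcal K(s,t)=\int_{\R^n}\Cov\big(H(D^2U(0,s)),H(D^2U(x,t))\big)\,dx,\\
a(H)=\int_0^\infty s\,\mathcal K(s,1)\,ds .
\end{gather*}
Convergence is checked in Section~\ref{expo}.

\begin{thm}\label{main}
There are $\delta_0,c,C>0$, depending only on $d$, with the following property. Assume \eqref{op}, \eqref{data} and $0<\delta\le\delta_0$, and put $\gamma_0=\frac12(d-1-a(H)\delta^2)$. Then there is a constant $\mu$ such that, for all $x$ and all large $R$,
\[
R^{-\gamma_0-C\delta^{2+c}}\le\|v(x,R)-\E v(x,R)\|_2\le\|v(x,R)-\mu\|_2\le R^{-\gamma_0+C\delta^{2+c}} .
\]
\end{thm}

\begin{prop}\label{positive}
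We have $a(H)\ge0$, with equality if and only if $H$ is linear. For $d=2$, the equation for the maximal Pucci operator is \eqref{op} with $\delta=2\frac{\Lambda-\lambda}{\Lambda+\lambda}$ and $H(M)=|M|/\sqrt2$ on $\mathcal M_0$. In that case
\[
a(H)=\frac{3\pi}2\sum_{j\ge1}\binom{1/2}{j}^2\,\frac{\Gamma(5j-\frac12)^2}{\Gamma(5j)^2}\approx0.287 .
\]
\end{prop}

\begin{thm}\label{skew}
Under the hypotheses of Theorem~\ref{main}, for all $x$ and all large $R$ the variable $\chi_R=\tilde v(x,R)/\|\tilde v(x,R)\|_2$ satisfies
\[
\|\chi_R\|_q\le C,\qquad |\E\chi_R^3-b(H)\delta|\le C\delta^{1+c}.
\]
The constant $b(H)$ is given in \eqref{bH}. It is positive if $H$ is convex and not linear, and $b(-H)=-b(H)$.
\end{thm}

Theorem B follows. Indeed, once $C\delta^c<|b(H)|$, every limit in law of $\chi_R$ has mean zero, variance one and nonzero third moment. Other normalizations are excluded by the convergence of types theorem.

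\section{The Dirichlet Cell Problem}\label{apriori}

Write $f=-\Delta v=\delta H(D^2v)$. We first introduce a slowly varying majorant $S(t)$ of the normalized fluctuations, and show that $v$ and $f$ are local fields whose size is controlled by $S$. We then close the estimate by showing that $S(t)$ is comparable to $\theta(t)=|v(\cdot,t)|_0$.

\subsection*{Rough bounds}
Let $\nu(t)=\sup_x\|\tilde v(x,t)\|_q$.

\begin{lem}\label{rough}
For $t\ge2$ we have $c_\psi t^{-n/2-\eta}\le\nu(t)\lesssim t^{-n/2+\eta}$, with $c_\psi>0$.
\end{lem}

\begin{proof}
If only $\xi_z$ is altered, then by comparison $v(x,t)$ changes by at most $C\Phi_+(x-z,t+1)$. The bounded differences inequality gives the upper bound.

Let $\xi'_z$ be an independent copy of $\xi_z$. Let $w_z\ge0$ be the difference of the solutions in which $\xi_z$ is replaced by the larger and by the smaller of $\xi_z,\xi_z'$. By Harnack's inequality and Hopf's lemma,
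\[
w_z(x,t)\gtrsim w_z(z,1)\,\Phi_-(x-z,t)
\]
on the curved part of $\partial B_2^+(z)$. By comparison this holds outside $B_2^+(z)$ as well. By \eqref{data} and the strong maximum principle, $\E w_z(z,1)$ is a positive constant. Therefore
\[
\Var v(0,t)\ge\sum_z\Var\E[v(0,t)\mid\xi_z]\ge\frac12\sum_z(\E w_z(0,t))^2\ge c_\psi^2t^{-n-2\eta}.\qedhere
\]
\end{proof}

Fix $\alpha=\min(1/10,c_0/2)$, and take $\delta$ so small that $\eta\le\alpha/2$. For $t\ge1$ define
\[
S(t)=t^{-\alpha}+\sup_{s\ge1}\,s^{n/2}\nu(s)\min(s/t,t/s)^\alpha,\qquad \sigma(t)=t^{-n/2}S(t).
\]
By Lemma~\ref{rough}, $S$ is finite, and
\begin{equation}\label{slow}
S(s)\le S(t)\max(s/t,t/s)^\alpha .
\end{equation}

\begin{lem}\label{mean}
There is a constant $\mu$ such that, for $t\ge1$,
\begin{gather*}
\|v(x,t)-\mu\|_q+t^2\|D^2v(x,t)\|_q+t^3[D^3v]_{q,t}\lesssim\sigma(t),\\
[\E v-\mu]_{q,t}\lesssim(\delta+t^{-2})\sigma(t).
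\end{gather*}
\end{lem}

\begin{proof}
Let $h(t)=t^2[D^2v]_{q,t}$, which is bounded, and let $m(t)=\int_\square\E v(x,t)\,dx$. The equation gives $t\int_t^{2t}|m''|\lesssim\delta h(t)$. Since $\E v$ is periodic in $x$, Poincar\'e's inequality on the torus gives $[\E v-m]_{q,t}\lesssim t^{-2}h(t)$.

Apply Lemma~\ref{pde}(i) to $v$ minus the tangent line of $m$ at $t$. For $t\ge2$ this yields
\[
h(t)\lesssim\sigma(t)+(\delta+t^{-2})\sup_{t/2\le s\le2t}h(s).
\]
For $\e>0$ the number $\kappa=\sup_{t\ge1}h(t)/(\sigma(t)+\e)$ is finite. On bounded ranges of $t$ we have $h\lesssim\sigma$, and beyond them the last display applies with a small coefficient. Hence $\kappa\le C+\kappa/2$, and so $h\lesssim\sigma$.

It follows that $\int_t^\infty s|m''(s)|\,ds\lesssim\delta\sigma(t)$. As $m$ is bounded, it has a limit $\mu$, and $|m(t)-\mu|\lesssim\delta\sigma(t)$. Applying Lemma~\ref{pde}(i) to $v-\mu$ finishes the proof.
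\end{proof}

\subsection*{Locality}
The next estimate captures the cancellation among distant boundary values. It works because the exponent in Lemma~\ref{pde}(ii) is small.

\begin{lem}\label{local}
Let $v'$ be the solution for data with the same law as $\psi$ which agree with $\psi$ on $B_{2s}(x)$, where $s\ge1$. Then
\begin{equation}\label{bdry}
\Big\|\sup_{(y,t)\in B_s^+(x)}\frac{|v-v'|(y,t)}t\Big\|_q\lesssim\frac{\sigma(s)}s .
\end{equation}
Moreover, for $t\ge1$ the fields $v(\cdot,t)-\mu$ and $t^2D^2v(\cdot,t)$ are $(CS(t),t)$-local, and $t^2f(\cdot,t)$ is $(C\delta S(t),t)$-local.
\end{lem}

\begin{proof}
By Lemma~\ref{mean} and \eqref{slow},
\[
\|(v-v')(y,t)\|_q\lesssim(s/t)^{n/2+\alpha}\sigma(s)\quad\text{for }0<t\le2s.
\]
For $t\le1$ this holds because $|v-v'|\le1$. Since $n/2+\alpha<n+1$, Lemma~\ref{pde}(ii) and Minkowski's inequality give \eqref{bdry}.

Now resample the variables outside $B_{Lt}(x)$. By \eqref{bdry} and Lemma~\ref{pde}(i), or by Lemma~\ref{mean} when $L$ is bounded,
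\[
\|(v-v')(x,t)\|_q+t^2[D^2(v-v')]_{q,x,t}\lesssim L^{-n/2-1+\alpha}\sigma(t).
\]
Use \eqref{GN} and the bound on $D^3v$ to pass to pointwise values of the Hessian. The exponent becomes $(n/2+1-\alpha)(1-d/q)\ge(n+1)/2$. Jensen's inequality now gives locality.
\end{proof}

\subsection*{The effective noise}
The solution is bounded and $|f|\lesssim t^{-2}$. Hence, for $t>r\ge1$, Green's formula reads
\begin{equation}\label{green}
\begin{gathered}
v(\cdot,t)=P_{t-r}*v(\cdot,r)+\int_r^\infty G_{t,t'}*f(\cdot,t')\,dt',\\
G_{t,t'}=\frac12\int_{|t-t'|}^{t+t'-2r}P_s\,ds .
\end{gathered}
\end{equation}
Put $u_r(\cdot,t)=P_{t-r}*\tilde v(\cdot,r)$. By Lemmas~\ref{avg} and \ref{local},
\[
\|P_s*\tilde f(x,t')\|_q\lesssim\delta\,t'^{-2}\sigma(t')\min(1,t'/s)^{n/2}.
\]
Therefore, for $t\ge2r$,
\begin{equation}\label{lin}
\|\tilde v(x,t)-u_r(x,t)\|_q\lesssim\delta\,t^{-n/2}\Big(S(t)+\int_r^tS(s)\frac{ds}s\Big).
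\end{equation}

Let $Z(t)$ and $\bar f(t)$ be the classes of $v(\cdot,t)$ and $f(\cdot,t)$ in $\mathcal H$, and let $\theta(t)=|Z(t)|_0$. Both classes depend continuously on $t$, by the last part of Lemma~\ref{avg}(i), and
\[
\theta(t)\lesssim S(t),\qquad |\bar f(t)|_0\lesssim\delta S(t)t^{-2}.
\]
Pair \eqref{green} with an arbitrary local field. Lemma~\ref{avg}(ii) justifies the use of Fubini's theorem, and each kernel is replaced by its integral. We obtain
\[
Z(t)=Z(r)+\int_r^\infty(\min(t,t')-r)\,\bar f(t')\,dt'.
\]
Consequently, with $Y(t)=Z(t)-tZ'(t)$,
\begin{equation}\label{ode}
Z'(t)=\int_t^\infty\bar f,\qquad t|Z'(t)|_0\lesssim\delta S(t),\qquad Y'(t)=t\bar f(t).
\end{equation}

\begin{prop}\label{closed}
For large $t$ we have $S(t)\lesssim\theta(t)\lesssim S(t)$ and $t|Z'(t)|_0\lesssim\delta\theta(t)$.
\end{prop}

\begin{proof}
By \eqref{ode} and \eqref{slow},
\begin{equation}\label{dtheta}
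|\theta(s)-\theta(t)|\lesssim\delta S(t)\max(s/t,t/s)^\alpha .
\end{equation}
Let $s\ge K\ge2$ and $r=s/K$. Apply Lemma~\ref{clt} to $u_r(x,s)$ and use \eqref{lin} and \eqref{dtheta}:
\[
s^{n/2}\nu(s)\le C\theta(s)+C(K^{\alpha-c_0}+\delta K^\alpha)S(s).
\]
Choose $K=K(d)$ and then $\delta$ so that the last term is at most $S(s)/2$. For $s\le K$ the left side is bounded. Insert these bounds in the definition of $S(t)$, and use \eqref{slow} and \eqref{dtheta}. The result is
\[
S(t)\le Ct^{-\alpha}+C\theta(t)+(\tfrac12+C\delta)S(t).
\]
Finally, $S(t)\ge c_\psi t^{-\eta}$ with $\eta<\alpha$, so the term $t^{-\alpha}$ can be absorbed for large $t$.
\end{proof}

From now on we work at large heights. Suppose that two heights differ by a factor of at most $\delta^{-N}$. Then the corresponding values of $Z$ differ by $O(\delta\ell\theta)$, and the values of $S$ are comparable. In such a range we simply write $S$.

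\begin{lem}\label{harm}
Let $r$ be large, let $\delta^{-1}r\le t\le\delta^{-N}r$, and put $f_r=\delta H(D^2u_r)$. Then $t^2f_r(\cdot,t)$ is $(C\delta S,t)$-local, and
\[
\|\tilde v(x,t)-u_r(x,t)\|_q\lesssim\delta\ell\,\sigma(t),\qquad t^2\|(f-f_r)(x,t)\|_q\lesssim\delta^{3/2}\sigma(t).
\]
\end{lem}

\begin{proof}
The first bound is \eqref{lin}. By Lemma~\ref{mean}, the function $e=v-\mu-u_r$ then satisfies $[e]_{q,t}\lesssim\delta\ell\sigma(t)$, and $-\Delta e=f$. The Calder\'on--Zygmund estimate gives $t^2[D^2e]_{q,t}\lesssim\delta\ell\sigma(t)$. Also $t^3[D^3e]_{q,t}\lesssim\sigma(t)$. The second bound follows from \eqref{GN}.

For locality, split the integral defining $t^2D^2u_r(x,t)$ at $|y-x|=Lt/2$. By Lemma~\ref{avg}(i), the far part has norm $O(L^{-n/2-1}\sigma(t))$. In the near part, resampling outside $B_{Lt}(x)$ changes each $v(y,r)$ by $O(L^{-1}\sigma(Lt))$ in $L^q$, by \eqref{bdry}.
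\end{proof}

\section{Decorrelation Across Scales}\label{decor}

This section shows that the noise created at height $R$ is almost orthogonal to every field living on much smaller scales.

\begin{prop}\label{key}
There is $N_0$ such that, if $R$ is large and $A$ is $(1,t_0)$-local with $t_0\le\delta^{N_0}R$, then
\[
\int_R^{2R}t\,|\langle A,\bar f(t)\rangle|\,dt\lesssim\delta^3\ell^2S(R).
\]
\end{prop}

\subsection*{Resampling}
Let $s$ be a large integer, and let $A$ be $(1,t_0)$-local with $t_0\le\delta^4s$. For $z\in\Z^n$ put
\[
\zeta_z=s^{-n}\int_{z+[0,s)^n}\E[\tilde A(x)\mid\F_s(x)]\,dx .
\]
These variables are centered and $\F_{ds}(z)$-measurable. By Lemma~\ref{avg}, $\|\zeta_z\|_q\lesssim s^{-n/2}$, and for every $(b,t)$-local field $A'$,
\begin{equation}\label{pair}
\sum_z\int_\square\E[\zeta_zA'(y)]\,dy=\langle A,A'\rangle+O(\delta^2b).
\end{equation}

Let $\xi'$ be an independent copy of $\xi$. Let $v^z$ be the solution obtained by using $\xi'$ in $B_{ds}(z)$ and $\xi$ elsewhere. Put $f^z=-\Delta v^z$ and $w_z=v-v^z$. Since $\zeta_z$ is centered and independent of $v^z$,
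\begin{equation}\label{stein}
\E[\zeta_z\phi(v)]=\E[\zeta_z(\phi(v)-\phi(v^z))]
\end{equation}
for every square integrable functional $\phi$.

\begin{lem}\label{infl}
For $t\ge s$,
\[
\|w_z(x,t)\|_q+t^2[D^2w_z]_{q,x,t}\lesssim\sigma(s)\,\Phi_+\Big(\frac{x-z}s,\frac ts\Big).
\]
\end{lem}

\begin{proof}
The boundary values of $w_z$ vanish outside $B_{2ds}(z)$. Cover the curved part of $\partial B^+_{8ds}(z)$ by boundedly many half balls and interior boxes. By \eqref{bdry} and Lemma~\ref{mean}, $|w_z|\le\Theta t/s$ there, with a random $\Theta$ satisfying $\|\Theta\|_q\lesssim\sigma(s)$. Outside the half ball compare $w_z$ with $C\Theta\Phi_+((x-z)/s,t/s)$, and inside it use Lemma~\ref{mean}. The Hessian bound follows from Lemma~\ref{pde}(i).
\end{proof}

Summing over $z$, we find for all $t\ge s$ that
\begin{equation}\label{sum}
\sum_z\|\zeta_z\|_q\big(\|w_z(x,t)\|_q+t^2[D^2w_z]_{q,x,t}\big)\lesssim S(s)(t/s)^\eta .
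\end{equation}
The part of this sum with $|z-x|>Lt$ is smaller by a factor $L^{-1+2\eta}$. If $t\le\delta^{-N}s$, then $(t/s)^\eta\lesssim1$, and each single term is small:
\begin{equation}\label{single}
t^2[D^2w_z]_{q,x,t}\lesssim(s/t)^{1/2}\sigma(t).
\end{equation}

Given weights $|k_z|\le1$, define
\[
W=\sum_zk_z\zeta_zw_z,\qquad g=-\Delta W=\sum_zk_z\zeta_z(f-f^z).
\]
By \eqref{sum},
\begin{equation}\label{crude}
t^2[g]_{q/2,t}\lesssim\delta S(s)(t/s)^\eta\qquad\text{for }t\ge s .
\end{equation}

\begin{lem}\label{W}
For every $N$ there is $N'$ with the following property. Let $s\le\tau\le\delta^{-N}s$ and $\tau_j=2^j\tau$, and put $h(\cdot,t)=P_{t-\tau}*\E W(\cdot,\tau)$. Then, for $t\ge\delta^{-N'}s$ and $p\in\{2,q/2\}$,
\[
t^2[D^2(W-h)]_{p,t}\lesssim\delta^3S(s)+\sum_{j\ge0}\min(1,t/\tau_j)\,\tau_j^2[g]_{p,\tau_j}.
\]
\end{lem}

\begin{proof}
Apply Green's formula above height $\tau$ to each $w_z$, and sum using \eqref{sum}. Then $W-h$ is the harmonic extension of $\tilde W(\cdot,\tau)$ plus the Green potential of $g$.

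Away from the diagonal the Green function is at most $Ctt'|(x-y,t+t')|^{-n-1}$, and near it the singularity is integrable. Hence the potential of the part of $g$ in $\{\tau_j\le t'\le2\tau_j\}$ has norm $[\,\cdot\,]_{p,t}$ at most $C\min(t,\tau_j)\tau_j[g]_{p,\tau_j}$. The Calder\'on--Zygmund estimate gives the sum in the statement.

It remains to treat $\tilde W(\cdot,\tau)$. In the series for $W(x,\tau)$, discard the terms with $|z-x|>\delta^{-4}\tau$. This costs $O(\delta^3S)$ in $L^{q/2}$. In the other terms, condition $v(x,\tau)$ and $v^z(x,\tau)$ on their variables in $B_{s'}(x)$, where $s'=\delta^{-N''}s$. By \eqref{bdry} this costs at most
\[
C(\delta^{-4}\tau)^ns^{-n/2}\sigma(s'),
\]
which is $O(\delta^3S)$ if $N''$ is large in terms of $N$. The resulting field has range $s'$ in the variables $(\xi,\xi')$, and norm $O(S)$. By \eqref{MZ}, the harmonic extension of its centered part has norm $O(S(s'/t)^{n/2})$ at height $t$. Choose $N'$ to make this $O(\delta^3S)$, and use interior estimates for harmonic functions.
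\end{proof}

Take $\tau=s$ and use \eqref{crude}. We obtain $N_1\ge40$ such that, for each fixed $N$,
\begin{equation}\label{first}
t^2[D^2(W-h)]_{q/2,t}\lesssim\delta\ell S\qquad\text{if }\delta^{-N_1}s\le t\le\delta^{-N}s .
\end{equation}

\subsection*{Anti-concentration of the Hessian}
Let $\rho=\delta^{10}$. For $M\in\mathcal M_0$ let
\[
\omega(M)=\sum_{i=1,2}\diam\partial H_i\big(\{M':|M'-M|\le\rho\}\big)\le4,
\]
where $\partial H_i$ is the subdifferential. This measures the failure of $H$ to be linear near $M$. On a box $T(x,t)$ we write $M$ and $M^z$ for the traceless parts of $t^2D^2v/\sigma(t)$ and $t^2D^2v^z/\sigma(t)$.

\begin{lem}\label{anti}
For large $t$ and all $x$ we have $\E\fint_{T(x,t)}\omega(M)\lesssim\delta^{10}$.
\end{lem}

\begin{proof}
Let $J$ be the mollification of $H_1+H_2$ on the scale $C\rho$. Then $J$ is convex, $|D^jJ|\lesssim\rho^{1-j}$ for $j=1,2,3$, and
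\begin{equation}\label{omega}
\omega\lesssim\rho\,\Delta J .
\end{equation}
To see \eqref{omega}, subtract from $H_i$ a supporting plane at $M$. The spherical mean $\phi(r)$ of the resulting nonnegative convex function is convex, with $\phi(0)=0$, so $\phi(r)\le r\phi'(r)$. The derivative $\phi'(r)$ is $Cr$ times the mean of the measure $\Delta H_i$ over the ball of radius $r$. Moreover, $\phi(4\rho)/\rho$ controls the subgradients on the ball of radius $\rho$. It therefore suffices to prove that $\E\fint\Delta J(M)\lesssim1$.

By \eqref{span} and compactness, there are finitely many $\kappa_i\in C_c^\infty(\R^n)$ with $|\kappa_i|\le1$ such that the Hessians of their harmonic extensions span $\mathcal M_0$ at every point of $T(0,1)$. Let $\mathsf E_i$ be these Hessians, transferred to $T(x,t)$ by translation and dilation of the argument.

Apply the construction above with
\[
s=\lfloor\delta^{N_1}t\rfloor,\qquad A=\frac{v(\cdot,\delta^4s)-\mu}{CS},\qquad k_z=\kappa_i\Big(\frac{z-x}t\Big),
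\]
and call the result $W_i$. By \eqref{stein} and Lemma~\ref{infl},
\[
\E W_i(y,s)=\kappa_i\Big(\frac{y-x}t\Big)p(y)+O\big(S(s/t)^{1/2}\big),
\]
where $p(y)=\sum_z\E[\zeta_zv(y,s)]$ is periodic and $O(S)$. Its mean $\bar p$ is at least $cS$, by \eqref{pair} and Proposition~\ref{closed}. Hence \eqref{first} shows that the traceless part of $t^2D^2W_i$ equals $\bar p\,(\mathsf E_i+\mathcal E_i)$, with
\[
[\mathcal E_i]_{q/2,x,t}\lesssim\delta\ell .
\]

The function $\phi_i(M)=DJ(M)\cdot\mathsf E_i$ is bounded, and $\|\sum_zk_z\zeta_z\|_2\lesssim t^{n/2}$. By \eqref{stein},
\[
\Big|\E\fint_{T(x,t)}\sum_zk_z\zeta_z\big(\phi_i(M)-\phi_i(M^z)\big)\Big|\lesssim t^{n/2}.
\]
Expand $\phi_i$ about $M$. The linear terms add up to
\[
\bar p\,\sigma(t)^{-1}\,\E\fint D^2J(M)(\mathsf E_i,\mathsf E_i+\mathcal E_i).
\]
By \eqref{sum} and \eqref{single}, the remainders add up to $O(\rho^{-2}(s/t)^{1/2}t^{n/2})=O(t^{n/2})$. Since $\bar p/\sigma(t)\gtrsim t^{n/2}$, we conclude that
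\[
\E\fint\sum_iD^2J(M)(\mathsf E_i,\mathsf E_i+\mathcal E_i)\lesssim1 .
\]
As $D^2J\ge0$ and the $\mathsf E_i$ span $\mathcal M_0$, the integrand is at least $(c-C|\mathcal E|)\Delta J(M)$. Where $|\mathcal E|\le c/(2C)$, this is at least $\frac c2\Delta J(M)$. The remaining set contributes at most $C\rho^{-1}(\delta\ell)^{q/2}\lesssim1$, both to this integral and to that of $\Delta J(M)$.
\end{proof}

\subsection*{The proof of Proposition~\ref{key}}
Let $N_2\ge N_1+1$ be an exponent $N'$ given by Lemma~\ref{W} for $N=N_1$. Take
\[
s=\lfloor\delta^{N_2}R\rfloor,\qquad\tau=\delta^{-N_1}s,\qquad N_0=N_2+5,\qquad k_z\equiv1 .
\]
With these weights $\E W$ is periodic in $x$, and it is $O(S)$ at heights $s$ and $\tau$. The corresponding functions $h$ satisfy $t^2|D^2h|\lesssim S/t\le\delta^3S$ for $t\ge\tau$ and $t\ge2\tau$ respectively. They can therefore be omitted from \eqref{first} and from Lemma~\ref{W}.

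Let $\tau\le t\le\delta^{-3}R$. On $T(x,t)$ choose $\mathsf B\in\partial H_1(M)-\partial H_2(M)$. Distinguishing whether or not $|M-M^z|\le\rho$, we get
\[
|H(M)-H(M^z)-\mathsf B\cdot(M-M^z)|\le\big(\omega(M)+4\rho^{-1}|M-M^z|\big)|M-M^z| .
\]
The matrix $\mathsf B$ is bounded and does not depend on $z$. Multiplying by $\zeta_z$ and summing, we obtain
\[
|g|\lesssim\delta|D^2W|+\delta\sum_z|\zeta_z||D^2w_z|\big(\omega(M)+\rho^{-1}|M-M^z|\big).
\]
Lemma~\ref{anti} gives $[\omega(M)]_{3,x,t}\lesssim\delta^3$, and \eqref{single} gives $\rho^{-1}[M-M^z]_{q,x,t}\lesssim\delta^3$. By H\"older's inequality and \eqref{sum},
\begin{equation}\label{gain}
t^2[g]_{2,t}\lesssim\delta\,t^2[D^2W]_{2,t}+\delta^4S .
\end{equation}

We use this twice. First, \eqref{first} and \eqref{gain} give $t^2[g]_{2,t}\lesssim\delta^2\ell S$ for $\tau\le t\le\delta^{-3}R$. Insert this in Lemma~\ref{W}, using \eqref{crude} for the higher layers. We get $R^2[D^2W]_{2,R}\lesssim\delta^2\ell^2S$. Then \eqref{gain} gives
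\[
R^2[g]_{2,R}\lesssim\delta^3\ell^2S .
\]
Finally, by \eqref{pair} and \eqref{stein}, for $R\le t\le2R$,
\[
\langle A,\bar f(t)\rangle=\int_\square\E g(y,t)\,dy+O(\delta^3St^{-2}).
\]
Since $g$ is stationary, integration in $t$ proves the proposition.\qed

\section{The Anomalous Exponent}\label{expo}

\subsection*{The Gaussian kernel}
By \eqref{span}, $D^2U(0,1)$ is a nondegenerate Gaussian vector in $\mathcal M_0$. For $s\le1$, the covariance of $D^2U(0,s)$ and $D^2U(x,1)$ consists of fourth derivatives of $P_{1+s}(x)$. It is $O((1+|x|)^{-n-4})$ and has integral zero.

Expand $H$ in Hermite polynomials; see \cite{J}. The linear term contributes $O((1+|x|)^{-n-4})$ to the integrand of $\mathcal K(s,1)$, and nothing to its integral. The other terms are bounded by the product of the standard deviations times the square of the correlation, that is, by $Cs^{n/2+2}(1+|x|)^{-2n-8}$. Thus $|\mathcal K(s,1)|\lesssim s^{n/2+2}$ for $s\le1$. Also $\mathcal K$ is symmetric and homogeneous of degree $-4$. It follows that $a(H)$ is finite, that $|a(H)|\lesssim1$, and that
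\begin{equation}\label{aH}
2\int_0^ttt'\,\mathcal K(t',t)\,dt'=\frac{a(H)}t .
\end{equation}

\begin{lem}\label{recent}
Let $R$ be large and $r_1=\delta^{N_0+3}R$. For $r_1\le t'\le t\le2R$,
\[
\big|\langle\bar f(t'),\bar f(t)\rangle-\delta^2\theta(R)^2\mathcal K(t',t)\big|\lesssim\delta^{2+c}S^2(tt')^{-2}.
\]
\end{lem}

\begin{proof}
Let $r=\delta^Nr_1$, with $N$ to be chosen. By Lemma~\ref{harm} and the last part of Lemma~\ref{avg}(i),
\[
|f(\cdot,t)-f_r(\cdot,t)|_0\lesssim\delta^{1+1/(2n+2)}St^{-2},
\]
and likewise at height $t'$. So we may replace $f$ by $f_r$. By Lemma~\ref{avg}(ii) we may then restrict the covariance integral to $|x-y|\le t/\delta$. The same restriction is harmless in $\mathcal K$.

For such $x,y$, the entries of $D^2u_r(x,t')$ and $D^2u_r(y,t)$ are integrals of $\tilde v(\cdot,r)$ against kernels. After normalization these satisfy the hypothesis of Lemma~\ref{clt} on the scale $r_1$, up to a factor $\delta^{-C}$ with $C$ independent of $N$. Apply that lemma with $\phi$ equal to $H$ and to a product of two copies of $H$. It allows us to replace $u_r$ by $\theta(r)U$. After integration in $x,y$, the error is at most $C\delta^{c_0N-C}S^2(tt')^{-2}$. This includes the error from the shift of the heights by $r$. Choose $N$ large, and use the homogeneity of $H$ and $\theta(r)=\theta(R)(1+O(\delta\ell))$.
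\end{proof}

\subsection*{The proof of Theorem~\ref{main}}
With $R$ and $r_1$ as above, \eqref{ode} gives
\begin{multline*}
|Y(2R)|_0^2-|Y(R)|_0^2\\
=2\int_R^{2R}t\,\langle Y(r_1),\bar f(t)\rangle\,dt+2\int_R^{2R}\!\!\int_{r_1}^ttt'\langle\bar f(t'),\bar f(t)\rangle\,dt'\,dt .
\end{multline*}

For the first term, write $Y(r_1)=Z(r_1)-r_1\int_{r_1}^\infty\bar f(t')\,dt'$. Proposition~\ref{key} applies to $Z(r_1)$ and to each $\bar f(t')$ with $t'\le\delta^{N_0}R$. The rest of the integral has norm $O(\delta^4S)$. Hence the first term is $O(\delta^3\ell^2S^2)$.

By Lemma~\ref{recent} and \eqref{aH}, the second term is
\[
a(H)\delta^2\theta(R)^2\log2+O(\delta^{2+c}\ell S^2).
\]
By Proposition~\ref{closed}, $|Y(R)|_0=\theta(R)(1+O(\delta))$, and this is comparable to $S$. After decreasing $c$, we have shown that for all large $R$,
\[
|Y(2R)|_0^2=|Y(R)|_0^2\big(1+a(H)\delta^2\log2+O(\delta^{2+c})\big).
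\]
This is the rigorous form of \eqref{flow}. Iteration gives, for large $R$,
\[
\theta(R)^2=R^{\,a(H)\delta^2+O(\delta^{2+c})}.
\]

Lemma~\ref{mean} and Proposition~\ref{closed} give $\|v(x,R)-\mu\|_q\lesssim R^{-n/2}\theta(R)$. Lemmas~\ref{harm} and \ref{clt}, with $r=\delta^NR$, give
\begin{equation}\label{var}
\Var v(x,R)=R^{-n}\theta(R)^2\|P_1\|_{L^2}^2\,(1+O(\delta\ell)).
\end{equation}
The theorem follows, since constant factors are absorbed in $R^{C\delta^{2+c}}$ for large $R$.\qed

\subsection*{The proof of Proposition~\ref{positive}}
Let $\mathsf B_j$ be the symmetric $j$-linear form on $\mathcal M_0$ which gives the term of degree $j$ in the Hermite expansion of $H$ under the law of $D^2U(0,1)$. By homogeneity, Wick's formula and Plancherel's theorem, $\mathcal K(s,t)$ is the sum over $j\ge2$ of positive multiples of
\[
(st)^{(j-1)(n/2+2)}\int_{k_1+\dots+k_j=0}\big|\mathsf B_j(\mathsf m(k_1),\dots,\mathsf m(k_j))\big|^2e^{-(s+t)\sum|k_i|}.
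\]
So $a(H)\ge0$, and $a(H)=0$ if $H$ is linear. Conversely, suppose that $a(H)=0$. Then, for every $j\ge2$,
\[
\mathsf B_j(\mathsf m(k_1),\dots,\mathsf m(k_j))=0\quad\text{whenever }k_1+\dots+k_j=0 .
\]

Let $n\ge2$ and $j\ge n+1$. Since $\mathsf m$ is positively homogeneous, the expression vanishes for all unit vectors $k_1,\dots,k_j$ whose convex hull has the origin in its interior. These tuples form a nonempty open subset of the connected manifold $(S^{n-1})^j$. By analyticity the expression vanishes for all unit vectors, and so $\mathsf B_j=0$ by \eqref{span}. Thus $H$ is a polynomial. Being homogeneous of degree one, it is linear.

Let $n=1$, and use the complex coordinate $w=M_{11}-iM_{12}$ on $\mathcal M_0$. The law of $D^2U(0,1)$ is rotation invariant in this coordinate. The functionals $w$ and $\bar w$ are, up to a factor, dual to $\mathsf m(1)$ and $\mathsf m(-1)$. The condition says that $\mathsf B_j$ contains only the monomials $w^j$ and $\bar w^j$. Hence $H$ is harmonic. In particular it is smooth at the origin, and therefore linear.

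For the Pucci equation in the plane, the eigenvalues of the Hessian are $\frac12\Delta v\pm|w|$. This gives the stated $\delta$, with $H=|w|$. The variable $w(D^2U(x,s))$ is a circular complex Gaussian of variance $\frac3{2\pi}s^{-5}$. The squared modulus of the correlation between the points $(0,s)$ and $(x,1)$ is $\varrho^5$, where $\varrho=4s/((1+s)^2+x^2)$. The classical formula for the moduli of two correlated complex Gaussians shows that the integrand of $\mathcal K(s,1)$ is
\[
\frac\pi4\cdot\frac3{2\pi}\,s^{-5/2}\sum_{j\ge1}\binom{1/2}j^2\varrho^{5j}.
\]
Two beta integrals and the duplication formula give
\[
\int_0^\infty\!\!\int_\R s^{-3/2}\varrho^m\,dx\,ds=4\pi\,\frac{\Gamma(m-\frac12)^2}{\Gamma(m)^2},
\]
and the series follows.\qed

\subsection*{The proof of Theorem~\ref{skew}}
The bound on $\|\chi_R\|_q$ follows from Lemma~\ref{mean}, Proposition~\ref{closed} and \eqref{var}. Let $r=\delta^NR$ with $N$ large, and write $\sigma=\sigma(R)$ and $u=u_r(x,R)$. By \eqref{green},
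\[
\tilde v(x,R)=u+\int_r^\infty V_t\,dt,\qquad V_t=\big(G_{R,t}*\tilde f(\cdot,t)\big)(x).
\]
By Lemma~\ref{harm} the integral has norm $O(\delta\ell\sigma)$, and by Lemma~\ref{clt} we have $\E u^3=O(\delta^2\sigma^3)$. Therefore
\[
\E\tilde v(x,R)^3=3\int_r^\infty\E[u^2V_t]\,dt+O(\delta^2\ell^2\sigma^3).
\]

For $t\le\delta R$, apply Lemma~\ref{clt} to the pair of fields $v(\cdot,r)-\mu$ and $t^2f(\cdot,t)$. Third moments of a centered Gaussian vector vanish, so
\[
|\E[u^2V_t]|\lesssim\delta\sigma^3(t/R)^{c_0}/t .
\]
The heights $t\ge R/\delta$ contribute $O(\delta^2\sigma^3)$, by the bound which led to \eqref{lin}.

For $\delta R\le t\le R/\delta$ we argue as in Lemma~\ref{recent}. Replacing $f$ by $f_r$ costs $O(\delta^{1+c}\ell\sigma^3)$, by Lemmas~\ref{harm} and \ref{avg}(i). The decay of $G_{R,t}$ allows us to discard the points $y$ with $|y-x|>\delta^{-C}R$. For the remaining points, Lemma~\ref{clt} replaces $u_r$ by $\theta(r)U$ if $N$ is large enough.

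Let $G$ be the Green function of $\HH$ with pole at $(0,1)$. Rescaling and dividing by the power $3/2$ of \eqref{var}, we obtain the claimed expansion with
\begin{equation}\label{bH}
b(H)=\frac3{\|P_1\|_{L^2}^3}\int_\HH G(y,t)\Cov\big(U(0,1)^2,H(D^2U(y,t))\big)\,dy\,dt ,
\end{equation}
provided the heights and distances discarded above are negligible in this integral too. To check this, integrate by parts twice in the Gaussian measure. The covariance in \eqref{bH} equals
\[
t^{n/2+2}\,\mathsf B\big(D^2P_{1+t}(y),D^2P_{1+t}(y)\big),
\]
where $\mathsf B$ is the mean of the distribution $D^2H$ under the law of $D^2U(0,1)$, and $D^2P$ is the Hessian in $(y,t)$. So the integral converges, with tails that decay like a power.

If $H$ is convex and not linear, then $\mathsf B$ is nonnegative and not zero. By \eqref{span}, the matrices $D^2P_{1+t}(y)$ span $\mathcal M_0$. Hence $b(H)>0$. Finally, $b$ is linear in $H$.\qed

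\end{document}
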